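\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Tropical cycles and intersection homology on affine manifolds with symple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ruddat's conjecture that, on an integral affine manifold with symple singularities, the pairing of tropical cycles with cohomology is rationally perfect in every bidegree. We obtain the corresponding statement over any principal ideal domain in which the volumes of the monodromy simplices are invertible, and so over the integers when these simplices are standard. The proof resolves the coefficient sheaf by systems that are constant on an open cone and zero outside it. We also identify tropical homology with intersection homology for every traditional perversity, and we show that the hypotheses on the local models are necessary.
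\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. Both concern an integral affine manifold $B$ with singular locus $\Delta$, the inclusion $\iota:B-\Delta\to B$, and the local system $\Lambda$ of integral tangent vectors on $B-\Delta$, whose dual we denote by $\check\Lambda$.

The first aim is to settle a conjecture of Ruddat \cite{Ru}. He constructed a pairing
\begin{equation}\label{E: pairing}
H_q(B;\iota_*\ext^p\Lambda)\otimes H^q(B;\iota_*\ext^p\check\Lambda)\to \Z
\end{equation}
between classes of \emph{tropical cycles} and cohomology classes. For the singularities that he calls \emph{symple}, he proved that it is perfect over $\Q$ in degree one, and he conjectured that it is always perfect over $\Q$. We prove this for all $p$ and $q$, in all dimensions, and we give an integral version.

The second aim is to place these groups within intersection homology. A tropical chain may meet $\Delta$ in any way, provided that its coefficient is invariant under the local monodromy. An intersection chain is instead constrained by the dimension of its contact with $\Delta$. We show that, for symple singularities, the two constraints give the same homology, whichever traditional perversity is used.

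\subsection{Background}

Affine manifolds with singularities serve as the bases of torus fibrations in mirror symmetry. In dimension three, Gross \cite{Gr} compactified such fibrations to manifolds, and the sheaves $\iota_*\ext^p\Lambda$ appear in the resulting Leray spectral sequences. Gross and Siebert \cite{GS1,GS2} then introduced \emph{simple} singularities in all dimensions. They showed, under suitable hypotheses, that the cohomology of these sheaves computes Hodge groups of toric degenerations. In these settings one can obtain duality statements from an auxiliary manifold or variety lying over $B$. For Batyrev--Borisov degenerations, Yamamoto \cite{Ya} compared the same groups with the cohomology of tropical varieties.

Tropical cycles enter through period integrals. Ruddat and Siebert \cite{RS} computed periods over cycles built from elements of $H_1(B;\iota_*\Lambda)$. Ruddat \cite{Ru} developed the homology theory in general and used perfectness of \eqref{E: pairing} in degree one to deduce versality of canonical Calabi--Yau degenerations. His symple singularities are a topological version of those of Gross and Siebert: locally they are products of models determined by pairs of lattice simplices. They require no polyhedral decomposition, polarization or degeneration. To our knowledge, the conjecture has remained open in general.

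The difficulty is that the coefficients on the two sides of \eqref{E: pairing} are not dual along $\Delta$. The dual of a module of invariants is a module of coinvariants. Already for the focus-focus singularity on a surface, the natural map from the invariants of $\Lambda$ to its coinvariants is zero. So perfectness cannot be checked one simplex at a time.

Our tool resembles a construction in Friedman's work on superperverse intersection homology \cite{Fr}. To reconcile the singular chains of King \cite{Ki} with the Deligne sheaves of Goresky and MacPherson \cite{GM2} and of Cappell and Shaneson \cite{CS}, Friedman extends a local system over the singular set by the \emph{zero} system. Any part of a boundary that falls in the singular set is then discarded, and the cone formula holds without an exception for $0$-cycles.

Setting the coefficients equal to zero on all of $\Delta$ loses too much for our purpose. We instead use many closed sets at once, one for each monomial of an exterior algebra. In a local model, this gives a two-step resolution of $\iota_*\ext^p\Lambda$ by sums of systems that are constant on an open convex cone and zero elsewhere. Each summand has homology in a single degree. All of the monodromy is carried by the one differential of the resolution, and the conjecture reduces to the injectivity of an explicit linear map. The decomposition of exterior powers into monomials over a simplicial fan is standard in toric geometry; compare \cite{Da}.

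In summary, we prove the following.
\begin{itemize}
\item For symple singularities, the pairing \eqref{E: pairing} is perfect over $\Q$ in every bidegree (Theorem \ref{T: main}).
\item It fits into a universal coefficient sequence over any principal ideal domain in which the volumes of the monodromy simplices are units. The sheaves $\iota_*\ext^p\Lambda$ then satisfy Verdier duality (Theorem \ref{T: main} and Corollary \ref{C: verdier}).
\item Over such rings, tropical homology is intersection homology for every traditional perversity (Theorem \ref{T: IH}).
\item In the local model attached to two lattice polytopes, rational perfectness in all bidegrees forces both polytopes to be simplices. The integral statement forces both to be standard (Theorem \ref{T: sharp}).
\end{itemize}

\subsection{Outline}

Section \ref{S: chains} is about \textbf{chains}. We describe the spaces in Section \ref{S: spaces} and express the pairing as a chain map in Section \ref{S: tropical}. Section \ref{S: zero} introduces the coefficient systems that vanish on closed sets, and Section \ref{S: excision} reduces the problem to stars of simplices. The main computation occupies Section \ref{S: compute}.

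Section \ref{S: sheaves} is about \textbf{sheaves}. In Section \ref{S: local} we transfer the computation from the models to $B$, and in Section \ref{S: perfect} we prove the conjecture. Section \ref{S: IH} contains the comparison with intersection homology. Section \ref{S: sharp} treats models that fail our hypotheses.

\section{Chains}\label{S: chains}

\subsection{Affine manifolds with symple singularities}\label{S: spaces}

Only the topological pair $(B,\Delta)$ and the local system $\Lambda$ will matter, so we describe the local models in those terms.

Let $M$ and $M'$ be lattices of ranks $a,b\geq1$. Let $P\subset M\otimes\R$ and $Q\subset M'\otimes \R$ be lattice polytopes of full dimension, with vertices $v_i$, $i\in I$, and $w_j$, $j\in J$. We translate so that $v_0=0$ and $w_0=0$. Put
\[
W=W(P,Q)=(M^*\otimes\R)\times(M'^*\otimes\R).
\]
For non-empty faces $F\leq P$ and $G\leq Q$, let $c(F,G)\subset W$ be the product of the relative interiors of their normal cones. This is an open cell of codimension $\dim F+\dim G$. Its open star is the union of the cells $c(F',G')$ with $F'\leq F$ and $G'\leq G$. The \emph{discriminant} $\Delta\subset W$ is the union of the cells for which both $F$ and $G$ have positive dimension.

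The complement $W-\Delta$ is covered by the convex open sets
\[
U_i=\bigcup_G c(v_i,G),\qquad U'_j=\bigcup_F c(F,w_j).
\]
The nerve of this cover is the complete bipartite graph on $I$ and $J$. We define $\Lambda$ to be constant with fiber $V=M^*\oplus M'$ on each of these sets, with the transition map from $U_i$ to $U'_j$ given by
\[
g_{ij}(\xi,m)=(\xi,\,m+\xi(v_i)w_j).
\]
The monodromy around a square of the nerve is, for one of its two orientations,
\begin{equation}\label{E: monodromy}
(\xi,m)\mapsto\bigl(\xi,\,m+\xi(v_i-v_{i'})(w_j-w_{j'})\bigr).
\end{equation}
When $P$ and $Q$ are unit intervals, this is the focus-focus singularity.

A \emph{model} is a product $H\times W(P_1,Q_1)\times\cdots\times W(P_r,Q_r)$, where $r\geq0$ and $H$ is $\R^c$ or a closed half-space in $\R^c$. Its discriminant is the union of the preimages of the discriminants of the factors. Its local system is the direct sum of $\Z^c$ and the pullbacks of the local systems of the factors. The model is \emph{symple} if all the $P_k$ and $Q_k$ are simplices.

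Now let $B$ be an $n$-dimensional PL manifold, possibly non-compact and possibly with boundary. Let $\Delta\subset B$ be a closed subpolyhedron, and let $\Lambda$ be a local system on $B-\Delta$. We say that $(B,\Delta,\Lambda)$ has \emph{symple singularities} if every point of $B$ has a neighborhood homeomorphic to a neighborhood of the origin in a symple model, by a homeomorphism that takes the point to the origin and respects the discriminants and the local systems.

The \emph{volume} of a lattice simplex is the index of the lattice generated by its edge vectors, and a simplex of volume $1$ is \emph{standard}. We call a principal ideal domain $R$ \emph{admissible} if the volumes of all the simplices occurring in these charts are units of $R$. Thus $\Q$ is always admissible, and $\Z$ is admissible if the simplices are standard.

\begin{remark}
It makes no difference if we allow charts centered at other points of a symple model. A point of $c(F,G)\subset \Delta$ has a neighborhood modeled on $\R^c\times W(F,G)$, where $F$ and $G$ are taken in their own lattices. This follows from \eqref{E: monodromy} on choosing complements to those lattices. Moreover, the volume of a face divides the volume of the simplex.
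\end{remark}

\subsection{Tropical chains and related concepts}\label{S: tropical}

Fix a principal ideal domain $R$ and an integer $p$, and write
\[
L=\ext^p\Lambda\otimes R,\qquad L^\vee=\ext^p\check\Lambda\otimes R,\qquad \mc F=\iota_*L.
\]
Choose a PL triangulation $K$ of $B$ in which $\Delta$ is a subcomplex. For a simplex $\sigma$ with open star $\st\sigma$, the set $\st\sigma-\Delta$ is connected, since $\Delta$ has codimension at least two. Put
\[
\mc F_\sigma=H^0(\st\sigma-\Delta;L),\qquad L_\sigma=H_0(\st\sigma-\Delta;L).
\]
These are the local invariants and the local coinvariants of $L$. The first is the stalk of $\mc F$ along the interior of $\sigma$. If $\sigma\leq\rho$, there are natural maps $\mc F_\sigma\to\mc F_\rho$ and $L_\rho\to L_\sigma$. Evaluating a section at any point of $\st \sigma-\Delta$ gives a map $\mc F_\sigma\to L_\sigma$, which does not depend on the point.

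The $q$-simplices of the barycentric subdivision are the flags $\sigma_0<\cdots<\sigma_q$. For an open set $U$ that is a union of open simplices of $K$, define
\[
C_q(U)=\bigoplus_{\sigma_0<\cdots<\sigma_q}\mc F_{\sigma_0},\qquad
\hat C_q(U)=\bigoplus_{\sigma_0<\cdots<\sigma_q}L_{\sigma_q},
\]
where the sums run over flags of simplices whose interiors lie in $U$. The boundary maps are the usual alternating sums, with the natural maps on coefficients.

The module $\mc F_{\sigma_0}$ consists of the sections of $\mc F$ over the closed simplex determined by the flag. So $C_*(B)$ is the complex of \emph{tropical chains}, and its homology is the group $H_*(B;\mc F)$ of \cite{Ru}. On the other hand, $\Hom(L_\sigma,R)$ is the stalk of $\iota_*L^\vee$ along $\sigma$. Therefore $\Hom(\hat C_*(B),R)$ is the simplicial cochain complex computing $H^*(B;\iota_*L^\vee)$.

The compositions $\mc F_{\sigma_0}\to\mc F_{\sigma_q}\to L_{\sigma_q}$ define a chain map
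\[
\kappa:C_*(U)\to\hat C_*(U).
\]
The pairing \eqref{E: pairing} evaluates a cochain $\gamma$ on a tropical chain $\xi$ as $\gamma(\kappa\xi)$. Our task is to show that $\kappa$ is a quasi-isomorphism.

\subsection{Coefficients that vanish on a closed set}\label{S: zero}

Let $\mc G$ be a sheaf on $W(P,Q)$ that is constant on each cell, with stalks $\mc G_{F,G}$. Put
\[
D_q(\mc G)=\bigoplus_{\dim F+\dim G=q}\mc G_{F,G}.
\]
The differential is the cellular boundary of $P\times Q$ combined with the restriction maps of $\mc G$. The normal fan is dual to the face complex, so this is the compactly supported cellular cochain complex of $W$, indexed by codimension. Thus
\begin{equation}\label{E: D}
H_q(D(\mc G))\cong H_c^{a+b-q}(W;\mc G).
\end{equation}
The functor $D$ is exact.

Suppose that $P$ and $Q$ are simplices. We identify their faces with the non-empty subsets $S\subset I$ and $T\subset J$. For proper subsets $X\subset I$ and $Y\subset J$, the cells with $S\cap X=\emptyset$ and $T\cap Y=\emptyset$ form an open convex cone. Let $R_{X,Y}$ be the sheaf that is constant with stalk $R$ on this cone and is zero on its complement.

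\begin{lemma}\label{L: cone}
$H_q(D(R_{X,Y}))$ is $R$ for $q=0$ and is zero otherwise. It is generated by the class of $1$ on any cell $(\{i\},\{j\})$ with $i\notin X$ and $j\notin Y$.
\end{lemma}
\begin{proof}
The complex is the cellular chain complex of the product of the simplices spanned by $I-X$ and $J-Y$.
\end{proof}

The transpose of $D(R_{X,Y})$ is the locally finite cellular chain complex of $W$ with the two-part coefficient system of \cite[\S2.3.1]{Fr}, the complement of the cone being the singular set. Lemma \ref{L: cone} is the cone formula for those coefficients.

\subsection{Excision}\label{S: excision}

We first check that the problem is local.

\begin{lemma}\label{L: MV}
Suppose that $H_q(C_*(\st\sigma))=0$ for all $q>0$ and all simplices $\sigma$ of $K$. Then $\kappa:C_*(B)\to\hat C_*(B)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $U=\st\sigma$. Placing $\sigma$ at the beginning of each flag that does not already begin with it does not affect the coefficient in $\hat C_*(U)$. This operation contracts $\hat C_*(U)$ onto the summand $L_\sigma$ in degree $0$.

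Every simplex is a face of an $n$-simplex, whose interior misses $\Delta$. So the map
\[
L_\sigma=H_0(U-\Delta;L)\to H_0(C_*(U))
\]
is onto. Its composition with $\kappa$ is the identity of $L_\sigma$. Hence $\kappa$ is an isomorphism on $H_0$, and
\begin{equation}\label{E: H0}
H_0(C_*(\st\sigma))\cong L_\sigma.
\end{equation}
By hypothesis, $\kappa$ is then a quasi-isomorphism on every star.

A flag belongs to an open set $U$ exactly when the interior of $\sigma_0$ lies in $U$. Both $C_*$ and $\hat C_*$ therefore have short exact Mayer--Vietoris sequences, and $\kappa$ respects them. The intersection of two open stars is an open star or is empty. Induction on the number of stars and the five lemma prove the assertion for finite unions of stars. A direct limit gives it for $B$.
\end{proof}

The next lemma is the Poincar\'e--Lefschetz isomorphism of \cite{Ru}; we include the short proof. Let $\mc O$ be the orientation sheaf of $B-\bd B$.

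\begin{lemma}\label{L: dual cells}
$H_q(C_*(U))\cong H_c^{n-q}(U-\bd B;\mc F\otimes\mc O)$.
\end{lemma}
\begin{proof}
The boundary operator either keeps the first term of a flag or replaces it by a larger simplex. So we may filter $C_*(U)$ by the dimension of $\sigma_0$. In the associated graded complex, the flags that begin with $\rho$ give the chains of the dual cone of $\rho$, relative to its base, with constant coefficients $\mc F_\rho$. The base is a ball if $\rho\subset\bd B$, and is a sphere of dimension $n-\dim\rho-1$ otherwise.

The spectral sequence thus reduces to a single complex, with one copy of $\mc F_\rho$ in degree $n-\dim\rho$ for each interior simplex $\rho$. Its differential is given by the restriction maps and the incidence numbers of dual cells. This is the compactly supported cellular cochain complex of $U-\bd B$ with coefficients in $\mc F\otimes \mc O$.
\end{proof}

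\subsection{Computations}\label{S: compute}

Until Proposition \ref{P: products}, we work on a single space $W(P,Q)$. We assume that $P$ and $Q$ are simplices whose volumes are units of $R$, with $I=\{0,\dots,a\}$ and $J=\{0,\dots,b\}$. We treat all exterior powers together by letting
\[
L=\ext(\Lambda\otimes R),\qquad \mc F=\iota_*L.
\]
Each individual power is a direct summand.

We begin by making the roles of the two simplices symmetric. Let $A=M^*\otimes R$ and $A'=M'^*\otimes R$. Write $\delta_v$ for contraction with $v$ on $\ext A$, and $\delta_w$ for contraction with $w$ on $\ext A'$.

\begin{lemma}\label{L: normal form}
There is an isomorphism $\ext(V\otimes R)\cong\ext A\otimes\ext A'$ under which, for all $v\in M$ and $w\in M'$, the automorphism induced by $(\xi,m)\mapsto(\xi,m+\xi(v)w)$ becomes $1+\delta_v\otimes\delta_w$.
\end{lemma}
\begin{proof}
Since $w\wedge w=0$, the induced automorphism is $1+N$, where
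\[
N(x\wedge y)=(-1)^{k-1}\,\delta_vx\wedge w\wedge y
\]
for $x\in\ext^kA$ and $y\in\ext(M'\otimes R)$. Choose a generator $\Omega$ of $\ext^bA'$, and let $*(m_1\wedge\cdots\wedge m_l)=\delta_{m_1}\cdots\delta_{m_l}\Omega$. Then $*$ is an isomorphism onto $\ext A'$, and $*(w\wedge y)=\delta_w(*y)$. The map $x\wedge y\mapsto(-1)^{k(k-1)/2}\,x\otimes *y$ has the required property.
\end{proof}

From now on, the fiber of $L$ is $\ext A\otimes\ext A'$, and
\[
g_{ij}^{\pm1}=1\pm\delta_{v_i}\otimes\delta_{w_j}.
\]
An element of the stalk $\mc F_{S,T}$ is a family of elements $(x_i)_{i\in S}$ and $(y_j)_{j\in T}$ of this fiber satisfying $y_j=g_{ij}x_i$. The restriction maps pass to subfamilies.

By the hypothesis on volumes, $v_1,\dots,v_a$ is a basis of $M\otimes R$. Barycentric coordinates then identify $A$ with $R^I/Re$, where $R^I$ has basis $(\epsilon_i)_{i\in I}$ and $e=\sum\epsilon_i$. Let
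\[
\pi:\ext R^I\to\ext A
\]
be the projection, and let $\epsilon_X$ be the exterior monomial associated to $X\subset I$. For each $i\in I$, the elements $\pi\epsilon_X$ with $i\notin X$ form a basis of $\ext A$. For $k\neq i$, the operator $\delta_{v_k-v_i}$ acts on this basis by deleting the index $k$, up to sign, and it kills the monomials that do not contain $k$.

For non-empty $S\subset I$, put
\[
A_S=\bigoplus_{X\cap S=\emptyset}R\,\pi\epsilon_X\subset\ext A.
\]
This submodule is preserved by every $\delta_v$, and it is killed by $\delta_{v_i-v_{i'}}$ whenever $i,i'\in S$. We define $\pi'$ and $A'_T$ in the same way from $Q$.

Let $\mc G$, $\mc G'$ and $\mc G''$ be the sheaves on $W$ with stalks
\[
\mc G_{S,T}=A_S\otimes\ext A',\qquad
\mc G'_{S,T}=\ext A\otimes A'_T,\qquad
\mc G''_{S,T}=A_S\otimes A'_T,
\]
and with inclusions as restriction maps. The monomial bases show that each of these sheaves is a direct sum of copies of the systems $R_{X,Y}$.

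\begin{proposition}\label{P: resolution}
There is an exact sequence of sheaves
\[
0\to\mc G''\xrightarrow{\ \beta\ }\mc G\oplus\mc G'\xrightarrow{\ \alpha+\alpha'\ }\mc F\to0,
\]
in which $\beta(z)=(z,-g_{ij}z)$ on the cell $(S,T)$, for any $i\in S$ and $j\in T$.
\end{proposition}
\begin{proof}
If $x\in\mc G_{S,T}$, then $g_{ij}x$ is independent of $i\in S$. So there is a section $\alpha(x)\in\mc F_{S,T}$ with $x_i=x$ for all $i\in S$. Likewise, if $y\in\mc G'_{S,T}$, then $g_{ij}^{-1}y$ is independent of $j\in T$, and there is a section $\alpha'(y)$ with $y_j=y$ for all $j\in T$. For $z\in\mc G''_{S,T}$, the element $g_{ij}z$ lies in $\mc G''_{S,T}$ and is independent of both indices. These maps commute with restriction, and $(\alpha+\alpha')\beta=0$.

To check exactness, fix $i\in S$ and $j\in T$, and identify a section with its component $x_i$. By \eqref{E: monodromy} and Lemma \ref{L: normal form}, this identifies $\mc F_{S,T}$ with the common kernel of the operators
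\[
\delta_{v_k-v_i}\otimes\delta_{w_l-w_j},\qquad k\in S-\{i\},\quad l\in T-\{j\}.
\]
Use the basis $\pi\epsilon_X\otimes\pi'\epsilon_Y$ with $i\notin X$ and $j\notin Y$. Each operator sends the basis elements with $k\in X$ and $l\in Y$ to distinct basis elements, up to sign, and kills the rest. The common kernel is therefore spanned by the basis elements for which $X\cap S=\emptyset$ or $Y\cap T=\emptyset$. That is,
\[
\mc F_{S,T}=A_S\otimes\ext A'+\ext A\otimes A'_T.
\]
The first summand is the image of $\alpha$. The second is the image of $\alpha'$, because $g_{ij}$ preserves $\ext A\otimes A'_T$. Their intersection is $A_S\otimes A'_T$. Since $\alpha$ and $\alpha'$ are injective, the sequence is exact.
\end{proof}

The following is the central calculation.

\begin{proposition}\label{P: model}
$D(\mc F)$ is a complex of free $R$-modules. Its homology vanishes in positive degrees and is free in degree $0$.
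\end{proposition}
\begin{proof}
The stalks of $\mc F$ are free, being submodules of a free module.

Let $\tilde A=\ext^{\leq a}R^I$, the span of the $\epsilon_X$ with $X\neq I$, and define $\tilde A'$ similarly. By Lemma \ref{L: cone}, the complexes $D(\mc G'')$, $D(\mc G)$ and $D(\mc G')$ have homology only in degree $0$, where it is respectively
\[
\tilde A\otimes\tilde A',\qquad\tilde A\otimes\ext A',\qquad\ext A\otimes\tilde A'.
\]
By Proposition \ref{P: resolution}, $H_q(D(\mc F))=0$ for $q\geq2$, and $H_1(D(\mc F))$ is the kernel of the map $\beta_*$ induced on these modules. We must show that $\beta_*$ is injective.

The generator $\epsilon_X\otimes\epsilon_Y$ is represented on a cell $(\{i\},\{j\})$ with $i\notin X$ and $j\notin Y$. It follows from the formula for $\beta$ that
\[
\beta_*=\bigl(1\otimes\pi',\ -(\pi\otimes1+\psi)\bigr),
\]
where $\psi:\tilde A\otimes\tilde A'\to\ext A\otimes\tilde A'$ lowers both exterior degrees by one and satisfies
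\[
(1\otimes\pi')\,\psi(\epsilon_X\otimes\epsilon_Y)=\delta_{v_i}\pi\epsilon_X\otimes\delta_{w_j}\pi'\epsilon_Y.
\]

Let $\delta^k$ denote contraction of $\ext R^I$ with the $k$th coordinate functional. As $v_0=0$, we have $\delta_{v_i}\pi=\pi(\delta^i-\delta^0)$. Also $\delta^i\epsilon_X=0$, since $i\notin X$. Thus
\[
\delta_{v_i}\pi\epsilon_X=\phi(\epsilon_X),\qquad\text{where }\phi=-\pi\delta^0:\tilde A\to\ext A.
\]
With the analogous map $\phi'$ for $Q$, we obtain
\begin{equation}\label{E: psi}
(1\otimes\pi')\,\psi=\phi\otimes\phi'.
\end{equation}

Let $Z$ and $Z'$ be the kernels of $\pi$ on $\tilde A$ and of $\pi'$ on $\tilde A'$. They are graded direct summands. We have $Z=e\wedge\ext^{<a}R^I$, and $e\wedge y=0$ if and only if $\pi y=0$. Moreover,
\[
\phi(e\wedge y)=-\pi(y-e\wedge\delta^0y)=-\pi y.
\]
So $\phi$ maps $Z$ isomorphically onto the direct summand $\ext^{<a}A$ of $\ext A$. The corresponding statement holds for $\phi'$. Hence $\phi\otimes\phi'$ is injective on $Z\otimes Z'$.

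Now suppose that $\beta_*z=0$ with $z\neq0$, and let $z_0$ be the non-zero component of $z$ of highest total degree. The first coordinate of $\beta_*$ gives $(1\otimes\pi')z=0$, so $z_0\in\tilde A\otimes Z'$. The second gives
\begin{equation}\label{E: second}
(\pi\otimes1)z+\psi z=0.
\end{equation}
Since $\psi$ lowers degree, the top component of \eqref{E: second} says that $(\pi\otimes1)z_0=0$. Thus $z_0\in Z\otimes Z'$. Applying $1\otimes\pi'$ to \eqref{E: second} and using \eqref{E: psi}, we also find that $(\phi\otimes\phi')z=0$. The map $\phi\otimes\phi'$ is homogeneous, so it kills $z_0$. This contradicts its injectivity on $Z\otimes Z'$, and so $H_1(D(\mc F))=0$.

Finally, the cells of codimension at most one miss $\Delta$. So $H_0(D(\mc F))$ is the module of coinvariants of $L$ on $W-\Delta$. This is the quotient of $\ext A\otimes\ext A'$ by the sum of the images of the operators $\delta_{v_i}\otimes\delta_{w_j}$. That sum is $\ext^{<a}A\otimes\ext^{<b}A'$, and the quotient is free.
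\end{proof}

We can now treat an arbitrary symple model.

\begin{proposition}\label{P: products}
Let $E$ be an $n$-dimensional symple model whose simplices have volumes that are units of $R$, and let $L=\ext^p\Lambda\otimes R$. Then $H_c^k(E-\bd E;\iota_*L)$ is zero for $k\neq n$ and is free for $k=n$.
\end{proposition}
\begin{proof}
Write $E=H\times W_1\times\cdots\times W_r$. The complement of the discriminant is the product of $H$ with the complements of the discriminants of the $W_k$, and the same holds in the star of every cell. The full exterior algebra of $\Lambda\otimes R$ is the external tensor product of a constant free system on $H$ and the exterior algebras on the other factors.

For a product of groups acting on a tensor product of free modules of finite rank, one group on each factor, the invariants are the tensor product of the invariants. So the direct image of the full exterior algebra is the external tensor product of the direct images.

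The interior of $H$ is homeomorphic to $\R^c$. The assertion for the full exterior algebra now follows from \eqref{E: D}, Proposition \ref{P: model} and the K\"unneth theorem for complexes of free modules. The assertion for $\iota_*L$ follows by passing to a direct summand.
\end{proof}

\section{Sheaves}\label{S: sheaves}

We return to the notation of Section \ref{S: tropical}. Through Section \ref{S: IH}, we assume that $(B,\Delta,\Lambda)$ has symple singularities and that $R$ is admissible.

\subsection{Local cohomology}\label{S: local}

Let $\mc F^\circ$ be the sheaf that agrees with $\mc F$ on $B-\bd B$ and is zero on $\bd B$. We write $H^*_x$ for cohomology with supports in a point $x$.

\begin{proposition}\label{P: local}
For every $x\in B$, the module $H_x^k(B;\mc F^\circ)$ is zero for $k\neq n$ and is free for $k=n$. For every simplex $\sigma$ of $K$, the module $L_\sigma$ is free and $H_q(C_*(\st\sigma))=0$ for $q>0$.
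\end{proposition}
\begin{proof}
We use the following standard fact. If a sheaf on the open cone over a compact polyhedron is constant along the open rays, then its cohomology with compact supports agrees with its cohomology with supports in the vertex.

This applies to a model, regarded as a cone on its origin. Cohomology with supports in a point depends only on the germ of the sheaf at that point. So the first statement follows from Proposition \ref{P: products}.

The fact also applies to $\st\sigma$, regarded as a cone on the barycenter $x$ of $\sigma$. The sheaf $\mc O$ is trivial on $\st\sigma-\bd B$. Hence Lemma \ref{L: dual cells} gives
\[
H_q(C_*(\st\sigma))\cong H_c^{n-q}(\st\sigma;\mc F^\circ)\cong H_x^{n-q}(B;\mc F^\circ).
\]
The remaining statements follow from this and \eqref{E: H0}, whose proof did not use the hypothesis of Lemma \ref{L: MV}.
\end{proof}

\subsection{Perfectness of the pairing}\label{S: perfect}

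\begin{theorem}\label{T: main}
Let $(B,\Delta,\Lambda)$ have symple singularities, let $R$ be admissible, and let $L=\ext^p\Lambda\otimes R$. Then $\kappa:C_*(B)\to\hat C_*(B)$ is a quasi-isomorphism. For every $q$ there is an exact sequence
\[
0\to\Ext(H_{q-1}(B;\iota_*L),R)\to H^q(B;\iota_*L^\vee)\to\Hom(H_q(B;\iota_*L),R)\to0,
\]
in which the map on the right is given by the pairing. In particular, if $B$ is compact, then for all $p$ and $q$:
\begin{enumerate}
\item the pairing \eqref{E: pairing} is perfect after tensoring with $\Q$;
\item if the monodromy simplices are standard, it is perfect over $\Z$ modulo torsion.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{P: local} and Lemma \ref{L: MV} show that $\kappa$ is a quasi-isomorphism. Proposition \ref{P: local} also shows that $\hat C_*(B)$ is a complex of free modules. Its dual computes $H^*(B;\iota_*L^\vee)$, so the exact sequence is the universal coefficient sequence of $\hat C_*(B)$.

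If $B$ is compact, all the complexes are finitely generated. Taking local invariants commutes with tensoring with $\Q$, so the groups for $R=\Q$ are the rationalizations of those for $R=\Z$. The two final statements are the cases $R=\Q$ and $R=\Z$.
\end{proof}

The first numbered statement is Ruddat's conjecture. Note that no orientation of $B$ was needed. The underlying statement about sheaves is the following.

\begin{corollary}\label{C: verdier}
If $\bd B=\emptyset$, the Verdier dual of $\iota_*L$ is $(\iota_*L^\vee\otimes\mc O)[n]$. If $B$ is also compact and oriented, the cup product
\[
H^q(B;\iota_*L^\vee)\otimes H^{n-q}(B;\iota_*L)\to R
\]
is perfect modulo torsion.
\end{corollary}
\begin{proof}
By Proposition \ref{P: local}, the Verdier dual of $\mc F$ has the form $\mc H[n]$ for a sheaf $\mc H$, whose stalk along $\sigma$ is $\Hom(H_c^n(\st\sigma;\mc F),R)$. Away from $\Delta$, we have $\mc H=L^\vee\otimes\mc O$. On stalks, the adjunction map $\mc H\to\iota_*L^\vee\otimes\mc O$ is dual to
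\[
H_c^n(\st\sigma-\Delta;L)\to H_c^n(\st\sigma;\mc F).
\]
This is an isomorphism, because $\dim\Delta\leq n-2$. The first claim follows.

A map from $\mc H\otimes\mc F$ to $\mc O$ is determined by its restriction to the dense set $B-\Delta$. So the duality pairing is the one induced by $L^\vee\otimes L\to R$, and the second claim is global Verdier duality.
\end{proof}

\subsection{Agreement with intersection homology}\label{S: IH}

Assume that $\bd B=\emptyset$. We stratify $B$ with singular locus $\Delta$, taking as skeleta those of the subcomplex $\Delta$ of $K$. This makes $B$ a stratified pseudomanifold. Recall that a perversity satisfies $\bar p(k)\leq\bar p(k+1)\leq\bar p(k)+1$. It is traditional if $\bar p(1)=\bar p(2)=0$, and is a superperversity if $\bar p(2)>0$.

Let $L_0$ be the coefficient system equal to $L$ on $B-\Delta$ and to zero on $\Delta$. Let $I^{\bar p}H_*(B;L_0)$ be the homology of the finite singular intersection chains with these coefficients. For traditional perversities, it is the usual intersection homology with coefficients in $L$. Friedman proves in \cite[\S3.3]{Fr} that, for traditional perversities and superperversities alike,
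\begin{equation}\label{E: Friedman}
I^{\bar p}H_q(B;L_0)\cong\mathbb H_c^{n-q}(B;\mc P_{\bar p}),
\end{equation}
where $\mc P_{\bar p}$ is the Deligne sheaf of $L\otimes\mc O$, indexed so that it agrees with this local system in degree $0$ on $B-\Delta$.

\begin{theorem}\label{T: IH}
For every traditional perversity $\bar p$,
\[
I^{\bar p}H_q(B;L_0)\cong H_q(B;\iota_*L).
\]
If instead $\bar p(k)\geq\lfloor k/2\rfloor$ for all $k\geq2$ and $B$ is compact, then $I^{\bar p}H_q(B;L_0)$ is the locally finite homology $H_q^\infty(B-\Delta;L)$.
\end{theorem}
\begin{proof}
Let $\bar p$ be traditional. We check that $\mc F\otimes\mc O$ satisfies the axioms that characterize $\mc P_{\bar p}$ \cite{GM2}. It has the right restriction to $B-\Delta$, and it satisfies the stalk conditions because it is concentrated in degree $0$.

Let $s$ be the inclusion of a stratum of codimension $k$, and let $x$ be a point of that stratum. The stalk of $s^!\mc F$ at $x$ has cohomology $H_x^{i+n-k}(B;\mc F)$ in degree $i$. By Proposition \ref{P: local}, this is zero for $i<k$. So the attaching map along the stratum is an isomorphism in degrees up to $k-2$, and $k-2\geq\bar p(k)$. Therefore $\mc P_{\bar p}\simeq\mc F\otimes\mc O$. The first statement follows from \eqref{E: Friedman} and Lemma \ref{L: dual cells}.

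For the second statement, consider a point of a model that lies over the discriminants of exactly $t$ factors. The local complement of $\Delta$ has the homotopy type of a product of $t$ graphs, and such points form a set of codimension $2t$. Consequently, along a stratum of codimension $k$, the complex $R\iota_*(L\otimes\mc O)$ has no cohomology above degree $\lfloor k/2\rfloor$. The truncations in the Deligne construction then have no effect, and $\mc P_{\bar p}\simeq R\iota_*(L\otimes\mc O)$. Now apply \eqref{E: Friedman} and Poincar\'e duality on $B-\Delta$.
\end{proof}

The two ranges of perversities are related by an exact sequence. Let $\hat H_*(\Delta)$ be the homology of the subcomplex of $\hat C_*(B)$ spanned by the flags contained in $\Delta$. This is the homology of $\Delta$ with coefficients in the local coinvariants.

\begin{corollary}
If $B$ is compact and has no boundary, there is a long exact sequence
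\[
\cdots\to\hat H_q(\Delta)\to H_q(B;\iota_*L)\to H^\infty_q(B-\Delta;L)\to\hat H_{q-1}(\Delta)\to\cdots.
\]
\end{corollary}
\begin{proof}
The quotient of $\hat C_*(B)$ by this subcomplex is the simplicial chain complex with coefficients $L_0$, which computes $H_*^\infty(B-\Delta;L)$. The homology of $\hat C_*(B)$ is $H_*(B;\iota_*L)$ by Theorem \ref{T: main}.
\end{proof}

Thus a cycle that is allowed to end on $\Delta$ is homologous to a tropical cycle exactly when its discarded boundary vanishes in $\hat H_*(\Delta)$. In particular, no invariance of its coefficients need be assumed in advance.

\subsection{Calculation on other models}\label{S: sharp}

We finish by showing that neither hypothesis on the polytopes can be removed from Theorem \ref{T: main}.

\begin{theorem}\label{T: sharp}
Let $B=W(P,Q)$ for lattice polytopes $P$ and $Q$, and let $R$ be a subring of $\Q$. The exact sequence of Theorem \ref{T: main} holds for all $p$ and $q$ if and only if $P$ and $Q$ are simplices whose volumes are units of $R$. If either polytope is not a simplex, then rational perfectness fails for $q=1$ and for $p=1$ or $p=n-1$.
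\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{T: main}. For necessity, observe that the monodromy has determinant one, so $\ext^{n-1}\Lambda\cong\check\Lambda$. Also, $\check\Lambda$ is the local system of $W(Q,P)$ after the two factors are interchanged. It therefore suffices to take $p=1$ and to show that a failure of the condition on $Q$ is detected there.

The sheaves in question are constant along open rays. Hence $H^1(W;\iota_*L^\vee)=0$. By Lemma \ref{L: dual cells} and \eqref{E: D}, we also have $H_q(W;\mc F)=H_q(D(\mc F))$.

Suppose first that $Q$ is not a simplex, and work over $\Q$. We show that $H_1(D(\mc F))\neq0$. For a face $F$ of $P$, let $E_F$ be the span of its edge vectors. The constant sheaf $M'\otimes\Q$ is a subsheaf of $\mc F$. By \eqref{E: monodromy}, the quotient $\mc E$ is the subsheaf of the constant sheaf $A=M^*\otimes\Q$ whose stalk on $c(F,G)$ is the annihilator of $E_F$ if $\dim G\geq1$, and is $A$ if $\dim G=0$.

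The stalks of $A/\mc E$ are thus $E_F^*$ and $0$, respectively. So $D(A/\mc E)$ is the tensor product of two complexes, both of which begin in degree $1$:
\begin{itemize}
\item The first is $\bigoplus_FE_F^*$, graded by $\dim F$. Its first homology is non-zero. Indeed, evaluating each summand of degree $1$ on the vector of its oriented edge defines a non-zero functional, which kills boundaries because the edge vectors of a polygon sum to zero.
\item The second is the cellular chain complex of $Q$ relative to its vertices. Its first homology has dimension $|J|-1$.
\end{itemize}
It follows that $\dim H_2(D(A/\mc E))\geq|J|-1$. For a constant sheaf, $D$ has homology only in degree $0$. So $H_1(D(\mc E))\cong H_2(D(A/\mc E))$, and there is an exact sequence
\[
H_1(D(\mc F))\to H_1(D(\mc E))\to M'\otimes\Q.
\]
Hence $\dim H_1(D(\mc F))\geq|J|-1-b>0$, and the pairing is not perfect over $\Q$. Tensoring with $\Q$ shows that the exact sequence fails over $R$ as well.

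Suppose next that $Q$ is a simplex whose volume is not a unit of $R$. Let $E\subset M'\otimes R$ be the submodule generated by the edge vectors of $Q$, and let $m>0$ be the greatest common divisor of the lattice lengths of the edges of $P$. By \eqref{E: monodromy}, the module of coinvariants is
\[
H_0(W;\mc F)=(M^*\otimes R)\oplus\bigl((M'\otimes R)/mE\bigr).
\]
The second summand is finite and non-zero. So $\Ext(H_0(W;\mc F),R)$ is non-zero and cannot inject into $H^1(W;\iota_*L^\vee)=0$.
\end{proof}

\end{document}
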